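\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\allowdisplaybreaks

\title[Perelman's entropy at small scales]
{Perelman's entropy at small scales: sharp asymptotics and uniqueness of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

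\begin{document}

\begin{abstract}
We study Perelman's $\cW$-functional on an arbitrary closed Riemannian manifold as the scale $\tau$ tends to zero. We prove that
$\mu(g,\tau)=-\frac16\tau^2\max|\Rm|^2+O(\tau^3)$ and obtain an expansion to every order in terms of local invariants. This gives a logarithmic Sobolev inequality with an optimal curvature weight and determines the small-scale limit of the local entropy. Every minimizer has a single peak, which approaches the maximum set of $|\Rm|$. For an open dense set of metrics, the minimizer is unique at all small scales. On a homogeneous space it is unique up to isometries. We also treat positive critical points of bounded entropy. They split into $k$ Gaussian peaks, and their entropy tends to $\log k$. Peaks that stay apart converge to critical points of $|\Rm|^2$. Conversely, any $k$ distinct nondegenerate critical points of $|\Rm|^2$ carry exactly one $k$-peak solution.
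\end{abstract}

\maketitle

\section{Introduction}
We study the minimizers and the positive critical points of Perelman's functional
\begin{equation}\label{eq:W}
\cW(g,u,\tau)=\int_M\bigl(4\tau|\nabla u|^2+\tau Ru^2-u^2\log u^2\bigr)\,dV_g-\frac n2\log(4\pi\tau)-n
\end{equation}
under the constraint
\begin{equation}\label{eq:constraint}
u\in H^1(M),\qquad u\ge0,\qquad \int_Mu^2\,dV_g=1.
\end{equation}
Here $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge2$, $R$ is its scalar curvature, and $\tau>0$. The infimum of \eqref{eq:W} is the entropy $\mu(g,\tau)$. We write $|\Rm|^2=R_{ijkl}R^{ijkl}$.

Perelman \cite{Perelman} introduced $\mu$, proved its monotonicity along the Ricci flow, and showed that $\mu(g,\tau)$ is negative for small $\tau$ and tends to zero as $\tau\to0$. The proof of the last fact compares a rescaled minimizer with the Euclidean logarithmic Sobolev inequality of Gross \cite{Gross}, whose extremals are Gaussians by a theorem of Carlen \cite{Carlen}. A detailed account, with a discussion of the possible nonuniqueness of minimizers, is given by Chow et al.\ \cite[Chapter~17]{Chow}. The rescaling loses all information about the curvature. It therefore leaves three questions: how fast $\mu(g,\tau)$ tends to zero, where the minimizers concentrate, and when the minimizer is unique.

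The closest result is due to Cheng \cite{Cheng}. He constructed test functions concentrated at any given point $x$ for which $\cW=-\frac16|\Rm|^2(x)\tau^2+o(\tau^2)$, and deduced rigidity theorems. This gives an upper bound for $\mu$. He obtained the matching lower bound on the simply connected space forms. On a general closed manifold, the sharp entropy inequalities of Brouttelande \cite{Brouttelande} and of Ceccon and Montenegro \cite{CecconMontenegro} give $\mu(g,\tau)\ge-C\tau$. To our knowledge, the sharp lower bound, the location of the minimizers and their uniqueness have remained open for general metrics. We refer to Zhang \cite{Zhang} for the existence of minimizers on noncompact manifolds and to Wang \cite{Wang} for the local entropy.

Concentration on manifolds is better understood for subcritical power nonlinearities. Byeon and Park \cite{ByeonPark} and Micheletti and Pistoia \cite{MichelettiPistoia} showed that the peaks are then located by the scalar curvature. Dancer, Micheletti and Pistoia \cite{DMP} constructed solutions with several peaks. For linear perturbations of the Yamabe equation, Esposito, Pistoia and V\'etois \cite{EPV} found that the Weyl tensor enters instead. These constructions use the reduction method of Floer and Weinstein \cite{FloerWeinstein}. Luo and Niu \cite{LuoNiu} adapted that method to the logarithmic Schr\"odinger equation with a potential on $\R^n$ and studied local uniqueness.

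Two features of \eqref{eq:W} need care. First, the scalar curvature terms cancel at order $\tau$, so the force on a peak appears only at order $\tau^{5/2}$ in the rescaled equation. We use an approximate solution of arbitrarily high order whose logarithm is a polynomial. Second, $u\log u^2$ is not differentiable at zero, and the linearized potential is not close to that of the approximate solution away from the peaks. It is, however, positive there. We write the difference of two equations exactly as a linear equation and prove an estimate that needs no upper bound on its potential outside the peaks. No nonlinear remainder then has to be estimated.

\subsection{Main results}
It is useful to allow a perturbation of order $\tau^2$. Fix $\psi\in C^\infty(M)$ and put
\begin{equation}\label{eq:H}
\cW_\psi(u,\tau):=\cW(g,u,\tau)+\tau^2\int_M\psi u^2\,dV_g,\qquad
H:=\psi-\frac16|\Rm|^2.
\end{equation}
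Let $\mu_\psi(\tau)$ be the infimum of $\cW_\psi$ under \eqref{eq:constraint}. Perelman's entropy is the case $\psi=0$.

\begin{definition}
A \emph{critical point at scale $\tau$} is a smooth positive function satisfying \eqref{eq:constraint} and
\begin{equation}\label{eq:EL}
-4\tau\Delta_gu+(\tau R+\tau^2\psi)u-u\log u^2
=\Bigl(\cW_\psi(u,\tau)+\frac n2\log(4\pi\tau)+n\Bigr)u.
\end{equation}
\end{definition}

By Rothaus \cite{Rothaus}, minimizers exist and are smooth and positive. They are therefore critical points. Our first theorem describes all critical points of bounded entropy.

\begin{theorem}\label{thm:necessary}
Let $u_i$ be critical points at scales $\tau_i\to0$, with $\sup_i\cW_\psi(u_i,\tau_i)<\infty$. Along a subsequence there is an integer $k\ge1$ such that $u_i$ has exactly $k$ local maximum points $x_{j,i}\to b_j$. They satisfy $d_g(x_{j,i},x_{l,i})/\sqrt{\tau_i}\to\infty$ for $j\ne l$, and
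\begin{equation}\label{eq:quantization}
\cW_\psi(u_i,\tau_i)\to\log k,\qquad
\Bigl\|\sqrt k\,(4\pi\tau_i)^{n/4}u_i-\sum_{j=1}^ke^{-d_g(\cdot,x_{j,i})^2/8\tau_i}\Bigr\|_\infty\to0.
\end{equation}
If $b_1,\dots,b_k$ are distinct, in particular if $k=1$, then $|\nabla H(x_{j,i})|\le C\tau_i$ for every $j$.
\end{theorem}

We make no assertion about the position of the peaks when two of the limits $b_j$ coincide.

In Section~\ref{sec:approx} we construct smooth functions
\[
\phi_2=H,\quad\phi_3,\quad\phi_4,\ \dots
\]
on $M$ by a finite algebraic recursion. Each is a universal polynomial in the curvature tensor, $\psi$ and their covariant derivatives.

\begin{theorem}\label{thm:existence}
Let $b_1,\dots,b_k$ be distinct nondegenerate critical points of $H$, and let $\Lambda>\log k$. There are $\rho,\tau_0>0$ such that, for $0<\tau<\tau_0$, exactly one critical point $u$ at scale $\tau$ has the following properties: $\cW_\psi(u,\tau)\le\Lambda$, and $u$ has exactly $k$ local maximum points $x_1,\dots,x_k$, with $d_g(x_j,b_j)<\rho$. It satisfies
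\begin{align}
\cW_\psi(u,\tau)&=\log k+\frac{\tau^2}k\sum_{j=1}^kH(b_j)+O(\tau^3),\label{eq:k-value}\\
\exp_{b_j}^{-1}x_j&=-\tau\bigl(\nabla^2H(b_j)\bigr)^{-1}\nabla\phi_3(b_j)+O(\tau^2).\label{eq:displacement}
\end{align}
If $H$ is a Morse function and $0<\Lambda<\log2$, then for small $\tau$ the critical points with $\cW_\psi\le\Lambda$ are in bijection with the critical points of $H$.
\end{theorem}

The next theorem gives the rate and the location.

\begin{theorem}\label{thm:expansion}
For every integer $m\ge2$,
\begin{equation}\label{eq:all-orders}
\mu_\psi(\tau)=\min_{x\in M}\sum_{l=2}^m\tau^l\phi_l(x)+O(\tau^{m+1})\qquad\text{as }\tau\to0.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
\mu(g,\tau)=-\frac{\tau^2}6\max_M|\Rm|^2+O(\tau^3).
\end{equation}
For small $\tau$, every minimizer of $\cW_\psi$ has exactly one local maximum point $x_\tau$, and $H(x_\tau)\le\min_MH+C\tau$.
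\end{theorem}

Cheng \cite{Cheng} showed that, for $\gamma<\frac16$, the inequality $\cW\ge-\gamma\tau^2\int|\Rm|^2u^2-o(\tau^2)$ forces flatness. At $\gamma=\frac16$ it holds for every metric.

\begin{corollary}\label{cor:inequality}
\textup{(i)} There are $C,\tau_0>0$ such that, for $0<\tau<\tau_0$ and all $u$ satisfying \eqref{eq:constraint},
\begin{equation}\label{eq:inequality}
\cW(g,u,\tau)\ge-\frac{\tau^2}6\int_M|\Rm|^2u^2\,dV_g-C\tau^3.
\end{equation}
A smooth weight $\psi$ can replace $\frac16|\Rm|^2$ in this statement if and only if $\psi\ge\frac16|\Rm|^2$ everywhere.

\textup{(ii)} Let $\Omega$ be a nonempty relatively compact open subset of any connected Riemannian manifold without boundary. Let $\mu(\Omega,g,\tau)$ be the infimum of \eqref{eq:W} over normalized $u\in H_0^1(\Omega)$. Then
\[
\lim_{\tau\to0}\tau^{-2}\mu(\Omega,g,\tau)=-\frac16\sup_\Omega|\Rm|^2.
\]
\end{corollary}

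\begin{corollary}\label{cor:uniqueness}
Let $\psi=0$.

\textup{(i)} If $|\Rm|^2$ has exactly one maximum point and this point is nondegenerate, then the minimizer is unique for all small $\tau$. This condition holds for an open dense set of smooth metrics on $M$.

\textup{(ii)} Suppose that $(M,g)$ is homogeneous, and fix $0<\Lambda<\log2$. For small $\tau$, the critical points with $\cW\le\Lambda$ form one orbit of the isometry group. Each is a minimizer and is invariant under the isotropy group of a point.
\end{corollary}

Section~\ref{sec:necessity} establishes the decomposition into peaks. In Sections~\ref{sec:approx}--\ref{sec:nonlinear} we solve a projected equation with prescribed centers. Section~\ref{sec:centers} determines the centers and proves Theorems~\ref{thm:necessary} and~\ref{thm:existence}. The statements about minimizers are proved in Section~\ref{sec:minimum}.

\section{Quantization of the entropy and concentration of mass}\label{sec:necessity}

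\subsection{The rescaled equation}
Put
\[
\eps:=\sqrt\tau,\qquad g_\eps:=\eps^{-2}g,\qquad V:=\eps^2R+\eps^4\psi.
\]
From now on, integrals over $M$, balls $B_r(x)$ and the operators $\nabla,\Delta$ refer to $g_\eps$. Curvature tensors and their derivatives, and derivatives of functions of the centers such as $H$, still refer to $g$. Near $\xi\in M$ we use the coordinates $x=\exp_\xi(\eps y)$, where $T_\xi M$ is identified with $\R^n$ by a $g$-orthonormal frame. We write $D$ for the Euclidean derivative in $y$.

For a critical point $u$, set $v=(4\pi\tau)^{n/4}e^{\cW_\psi(u,\tau)/2}u$. Then \eqref{eq:EL} becomes
\begin{equation}\label{eq:S}
S(v):=-4\Delta v+(V-n)v-v\log v^2=0,
\end{equation}
and the entropy is the logarithm of a mass:
\begin{equation}\label{eq:mass}
\int v^2=(4\pi)^{n/2}e^{\cW_\psi(u,\tau)}.
\end{equation}
This is a bijection between critical points and positive solutions of \eqref{eq:S}. For any smooth $v\ge0$, $v\not\equiv0$, the value of $\cW_\psi$ at the normalization of $v$ is
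\begin{equation}\label{eq:I}
\cI(v)=\overline S(v)+\log\frac{\int v^2}{(4\pi)^{n/2}},\qquad
\overline S(v):=\frac{\int vS(v)}{\int v^2}.
\end{equation}
Differentiation gives
\begin{equation}\label{eq:variation}
\cI'(v)h=\frac2{\int v^2}\int\bigl(S(v)-\overline S(v)v\bigr)h.
\end{equation}
For $v=e^{-f/2}$ we have $S(v)=\cE(f)v$, where
\begin{equation}\label{eq:E}
\cE(f):=2\Delta f-|\nabla f|^2+f+V-n.
\end{equation}

\subsection{The limit equation}
Let $G(y):=e^{-|y|^2/8}$. The uniqueness of the positive decaying solution on $\R^n$ is known; see d'Avenia, Montefusco and Squassina \cite{DMS} and Troy \cite{Troy}. We give a short proof of the form we need, by an integration by parts of Bakry--\'Emery type \cite{BakryEmery}.

\begin{lemma}\label{lem:limit}
Let $v\in C^2(\R^n)\cap H^1(\R^n)$ be a nonzero nonnegative solution of $-4\Delta v-v\log v^2=nv$. Then $v=G(\cdot-y_0)$ for some $y_0\in\R^n$.
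\end{lemma}
\begin{proof}
By Lemma~\ref{lem:strong}, $v>0$. Write $v=e^{-f/2}$ and set $X=Df-\frac y2$ and $T=DX=D^2f-\frac12I$. Differentiating $2\Delta f-|Df|^2+f-n=0$ gives $\operatorname{div}(v^2T)=0$. Let $\eta$ be a cutoff equal to one on $B_r$ and supported in $B_{2r}$, with $|D\eta|\le2/r$. Testing with $\eta^2X$ yields, for $r\ge1$,
\[
\int\eta^2|T|^2v^2\le4\int|D\eta|^2|X|^2v^2\le C\int_{|y|\ge r}\bigl(|Dv|^2+v^2\bigr).
\]
Letting $r\to\infty$ gives $T=0$. Hence $f=\frac14|y-y_0|^2+c$, and the equation forces $c=0$.
\end{proof}

\subsection{Decomposition into peaks}
For $x\in M$, write $G_x:=\exp(-d_{g_\eps}(\cdot,x)^2/8)$.

\begin{proposition}\label{prop:decomposition}
Let $\eps_i\to0$, and let $v_i>0$ solve \eqref{eq:S} with $\int v_i^2\le C$. Along a subsequence, $v_i$ has exactly $k\ge1$ local maximum points $x_{j,i}$. Their mutual $g_{\eps_i}$-distances tend to infinity, and
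\begin{equation}\label{eq:decomposition}
\Bigl\|v_i-\sum_{j=1}^kG_{x_{j,i}}\Bigr\|_\infty\to0,\qquad\int v_i^2\to k(4\pi)^{n/2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $A=\max v_i$. If $A\ge e$, then $|\Delta v_i|\le CA\log A$. The gradient estimate on balls of radius $(\log A)^{-1/2}$ gives $|\nabla v_i|\le CA\sqrt{\log A}$. Thus $v_i\ge A/2$ on a ball of radius $c(\log A)^{-1/2}$, and the mass bound gives $A^2(\log A)^{-n/2}\le C$. Hence $v_i$ is uniformly bounded. Testing \eqref{eq:S} with $v_i$ now bounds $\int|\nabla v_i|^2$.

The function $s\log s^2$ is locally H\"older continuous. By Schauder estimates and Lemma~\ref{lem:limit}, in coordinates about any sequence of points, a subsequence of $v_i$ converges in $C^2_{\rm loc}$ either to zero or to a translate of $G$. At every local maximum point, \eqref{eq:S} gives
\begin{equation}\label{eq:height}
\log v_i^2\ge V-n\ge-n-1.
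\end{equation}
The limit about a global maximum point $x_{1,i}$ is therefore $G$.

Suppose that $x_{1,i},\dots,x_{l,i}$ have been chosen, each with limit $G$, and that $v_i-\sum_{j\le l}G_{x_{j,i}}$ does not tend uniformly to zero. Along a subsequence, choose points where its absolute value is bounded below. Their distances from the earlier points diverge, and the limit about them is nonzero. Recentering gives local maximum points $x_{l+1,i}$ with limit $G$. Each step accounts for mass $(4\pi)^{n/2}$, so the process stops. This proves the first limit in \eqref{eq:decomposition}.

By \eqref{eq:height}, every local maximum point lies within a bounded distance of some $x_{j,i}$. The only critical point of $G$ is nondegenerate, so $C^2_{\rm loc}$ convergence shows that there are no other local maxima.

Finally, fix a large $r$. For large $i$, $-4\Delta v_i+v_i\le0$ outside $\bigcup_jB_r(x_{j,i})$. Let $\eta$ vanish on these balls and equal one outside $\bigcup_jB_{r+1}(x_{j,i})$, with $|\nabla\eta|\le2$. Testing with $\eta^2v_i$ gives
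\[
\limsup_{i\to\infty}\int\eta^2v_i^2\le4\limsup_{i\to\infty}\int|\nabla\eta|^2v_i^2\le16k\int_{|y|\ge r}G^2.
\]
Letting $r\to\infty$ proves the second limit.
\end{proof}

In view of \eqref{eq:mass}, this proves all of Theorem~\ref{thm:necessary} except its last sentence.

\section{Approximate solutions and error estimates}\label{sec:approx}

Fix an integer $N\ge n+11$ and a number $d_0>0$ smaller than the injectivity radius of $g$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one on $[0,d_0/2]$ and supported in $[0,d_0)$. Constants may depend on $M,g,\psi,N,d_0$ and the number of peaks, but not on $\eps$ or the centers. We write $O_*(\eps^l)$ for a function bounded by $C\eps^l(1+|y|)^C$ on $\{\eps|y|\le d_0\}$, and $O(\eps^\infty)$ for a quantity that is $O(\eps^l)$ for every $l$.

\subsection{Polynomial corrections of the Gaussian}
Fix $\xi\in M$. Write the volume element of $g_\eps$ as $e^{\ell(y)}dy$. Its Taylor expansion \cite{Gray} is
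\[
\ell=\eps^2\ell_2+\eps^3\ell_3+\eps^4\ell_4+O_*(\eps^5),
\]
where $\ell_3$ is a homogeneous cubic polynomial and
\begin{equation}\label{eq:density}
\ell_2=-\frac16R_{ij}y^iy^j,\qquad
\ell_4=-\Bigl(\frac1{40}\nabla_k\nabla_lR_{ij}+\frac1{180}R_{isjt}R_{kslt}\Bigr)y^iy^jy^ky^l.
\end{equation}
The tensors are evaluated at $\xi$. By the Gauss lemma,
\begin{equation}\label{eq:E-expanded}
\cE\Bigl(\frac{|y|^2}4+P\Bigr)=2\Delta P-y\cdot DP+P-|\nabla P|^2+y\cdot D\ell+V.
\end{equation}

\begin{lemma}\label{lem:formal}
There are polynomials $P_l(\xi,y)$ and vectors $\beta_l(\xi)\in T_\xi M$, $l\ge2$, with the following properties. The polynomial $P_l$ has degree at most $l$, parity $(-1)^l$, and no linear term. The vector $\beta_l$ vanishes for even $l$. With
\[
P:=\sum_{l=2}^N\eps^lP_l,\qquad F:=\frac{|y|^2}4+P,\qquad\beta:=\sum_{l=2}^N\eps^l\beta_l,
\]
we have
\begin{equation}\label{eq:formal}
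\cE(F)=\beta\cdot y+O_*(\eps^{N+1}).
\end{equation}
The same bound holds for the first derivatives of the remainder in $(\xi,y)$. The coefficients of $P_l$ and $\beta_l$ are universal polynomials in the curvature, $\psi$ and their covariant derivatives at $\xi$. In particular,
\begin{equation}\label{eq:P2}
P_2=2\ell_2+\tfrac13R(\xi).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal L=2\Delta_y-y\cdot D+1$, where $\Delta_y$ is the Euclidean Laplacian. On a homogeneous polynomial of degree $j$, this operator acts as multiplication by $1-j$, up to a term of degree $j-2$. Descending induction on the degree shows that, for each polynomial $h$, the equation $\mathcal Lp+h=\gamma\cdot y$ has a unique solution consisting of a vector $\gamma$ and a polynomial $p$ without linear term. Moreover, $\deg p\le\deg h$ and parity is preserved.

The coefficient of $\eps^l$ in \eqref{eq:E-expanded} is $\mathcal LP_l+h_l$. Here $h_l$ is determined by $P_2,\dots,P_{l-1}$ and the Taylor coefficients of the metric, $R$ and $\psi$. By induction, $h_l$ has degree at most $l$ and parity $(-1)^l$. This defines $P_l$ and $\beta_l$. By uniqueness they do not depend on the frame. Taylor's formula gives \eqref{eq:formal} and its differentiated form. Finally, $h_2=2\ell_2+R$ and $\mathcal L(2\ell_2)=-2\ell_2-\frac43R$, which proves \eqref{eq:P2}.
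\end{proof}

The degree bound makes $P$ a polynomial in $(\eps,\eps y)$. It is therefore uniformly bounded for $\eps|y|\le d_0$. Define
\begin{equation}\label{eq:peak}
U_\xi:=\chi(\eps|y|)e^{-F/2},\qquad Y_\xi:=\chi(\eps|y|)y,\qquad\Phi(\xi):=\cI(U_\xi),
\end{equation}
where the first two functions are extended by zero to $M$. Then $U_\xi\le CG$ and $U_\xi=(1+O_*(\eps^2))G$.

\subsection{The entropy of one peak}
For $\psi=0$, the coefficient $\phi_2$ below agrees with the one that Cheng \cite{Cheng} found for his test functions. We include a direct computation.

\begin{proposition}\label{prop:Phi}
There are smooth functions $\phi_l$, independent of $N$ and $d_0$, such that, whenever $m\ge2$ and $2m+2\le N$,
\begin{equation}\label{eq:Phi}
\Phi=\sum_{l=2}^m\eps^{2l}\phi_l+O(\eps^{2m+2})\quad\text{in }C^1(M).
\end{equation}
They are universal polynomials in the curvature, $\psi$ and their covariant derivatives, and $\phi_2=H$.
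\end{proposition}
\begin{proof}
Write the integrals in \eqref{eq:I} in the variable $y$ and expand in $\eps$. The cutoff contributes $O(\eps^\infty)$. The coefficient of $\eps^l$ in each integrand is $G^2$ times a polynomial of parity $(-1)^l$, and involves only $P_2,\dots,P_l$. The remainders and their $\xi$-derivatives have Gaussian bounds. Thus $\Phi$ has an expansion in even powers of $\eps$, valid in $C^1$, with coefficients of the stated kind. It remains to compute them through order four.

For $0\le s\le1$, put
\[
F_s=\frac{|y|^2}4+(1-s)P+s\Bigl(2\ell+\frac{\eps^2}3R(\xi)\Bigr).
\]
By \eqref{eq:P2} and \eqref{eq:E-expanded}, both $\partial_sF_s$ and $\cE(F_s)$ are $O_*(\eps^3)$. Hence \eqref{eq:variation} gives $\frac d{ds}\cI(\chi e^{-F_s/2})=O(\eps^6)$. Since $\cI$ is unchanged by constant factors,
\[
\Phi(\xi)=\cI(\chi e^{-f/2})+O(\eps^6),\qquad f=\frac{|y|^2}4+2\ell.
\]

Let $\E$ denote the expectation for $(4\pi)^{-n/2}G^2dy$, and let $\E'$ denote that for the probability measure proportional to $\chi^2G^2e^{-\ell}dy$. The Gauss lemma gives
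\[
|\nabla f|^2+f=\frac{|y|^2}2+2y\cdot D\ell+4|\nabla\ell|^2+2\ell.
\]
Integration by parts gives $\E'[|y|^2/2]=n-\E'[y\cdot D\ell]+O(\eps^\infty)$. Consequently,
\begin{equation}\label{eq:Phi-Gaussian}
\Phi(\xi)=\E'\bigl[y\cdot D\ell+2\ell+4|\nabla\ell|^2+V\bigr]+\log\E\bigl[\chi^2e^{-\ell}\bigr]+O(\eps^6).
\end{equation}
There is no constant term. Since $\E[y^iy^j]=2\delta_{ij}$, the coefficient of $\eps^2$ is $3\E\ell_2+R=0$. The coefficient of $\eps^4$ is
\begin{equation}\label{eq:phi2}
\phi_2=5\,\E\ell_4-\frac72\operatorname{Var}(\ell_2)+4\,\E|D\ell_2|^2+\Delta_gR+\psi.
\end{equation}
Here the change from $\E'$ to $\E$ contributes $-4\operatorname{Var}(\ell_2)$, and the logarithm contributes $\frac12\operatorname{Var}(\ell_2)$.

We use $\E[y^iy^jy^ky^l]=4(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. The Bianchi identities give $\nabla^i\nabla^jR_{ij}=\frac12\Delta_gR$ and $R_{isjt}R_{jsit}=\frac12|\Rm|^2$. Thus \eqref{eq:density} yields
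\[
\operatorname{Var}(\ell_2)=\E|D\ell_2|^2=\frac29|\Ric|^2,\qquad
\E\ell_4=-\frac15\Delta_gR-\frac1{45}|\Ric|^2-\frac1{30}|\Rm|^2.
\]
The terms containing $\Delta_gR$ and $|\Ric|^2$ cancel in \eqref{eq:phi2}, and $\phi_2=\psi-\frac16|\Rm|^2$.
\end{proof}

The first variation now identifies $\beta$ without a fifth-order computation.

\begin{lemma}\label{lem:force}
We have
\begin{equation}\label{eq:force}
\eps\nabla\Phi=\beta+O\bigl(\eps^2|\beta|+\eps^{N+1}\bigr).
\end{equation}
Consequently, $\beta=\eps^5\nabla H+O(\eps^7)$ in $C^1(M)$.
\end{lemma}
\begin{proof}
Let $\partial_e$ denote differentiation in $\xi$ along a $g$-unit vector $e$, with the point of $M$ fixed. The first variation of distance gives $\partial_e|y|^2=-2\eps^{-1}y\cdot e$. Also $\partial_eP=O_*(\eps)$. Hence
\[
\partial_eU_\xi=\frac1{4\eps}\bigl(y\cdot e+O_*(\eps^2)\bigr)G,\qquad
S(U_\xi)=(\beta\cdot y)U_\xi+O_*(\eps^{N+1})G.
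\]
The cutoff errors are included in these remainders, since they are supported where $\eps|y|\ge d_0/2$. It follows that $\overline S(U_\xi)=O(\eps^2|\beta|+\eps^{N+1})$. Substitution in \eqref{eq:variation}, with $\E[(\beta\cdot y)(y\cdot e)]=2\beta\cdot e$, proves \eqref{eq:force}.

Comparing \eqref{eq:force} with \eqref{eq:Phi} gives $\beta_3=0$ and $\beta_5=\nabla H$. The last assertion follows because $\beta$ is an odd polynomial in $\eps$ with smooth coefficients.
\end{proof}

\subsection{The error of the approximate solution}
Fix $k\ge1$. From now on the centers range over
\[
\cC:=\{\xi=(\xi_1,\dots,\xi_k)\in M^k:\ d_g(\xi_j,\xi_l)>2d_0\text{ for }j\ne l\}.
\]
Set
\begin{equation}\label{eq:U}
\begin{gathered}
U:=e^{-1/\eps}+\sum_{j=1}^kU_{\xi_j},\qquad Y:=(Y_{\xi_1},\dots,Y_{\xi_k}),\qquad Z:=YU,\\
a^0:=(\beta(\xi_1),\dots,\beta(\xi_k)),\qquad\mathcal R:=S(U)-(a^0\cdot Y)U.
\end{gathered}
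\end{equation}
The constant $e^{-1/\eps}$ makes $U$ positive. Using local orthonormal frames, we regard $Y$, $Z$ and $a^0$ as taking values in $\R^{nk}$. The symbol $\partial$ denotes a derivative in $\xi$ along a $g$-unit vector, with the point of $M$ fixed.

\begin{lemma}\label{lem:error}
Uniformly for $\xi\in\cC$,
\begin{gather}
\Bigl\|U-\sum_jG_{\xi_j}\Bigr\|_\infty\le C\eps^2,\qquad\int U+\|Z\|_\infty\le C,\label{eq:U-bounds}\\
|Y|+|\partial Y|\le C\eps^{-1},\qquad|\nabla Y|\le C,\qquad|\partial U|\le C\eps^{-2}U,\label{eq:U-derivatives}\\
\|\mathcal R\|_\infty+\|\partial\mathcal R\|_\infty\le C\eps^N.\label{eq:residual}
\end{gather}
\end{lemma}
\begin{proof}
The first two lines follow from the definitions, $|\partial y|\le C\eps^{-1}$ and $|\partial F|\le C\eps^{-2}$. In the bound for $\partial U$ we also use that $e^{-F/2}\le e^{-1/\eps}$ where the cutoff varies.

Suppose that $|y|\le\eps^{-1/4}$ in the coordinates about $\xi_j$. Then $e^{-1/\eps}/U_{\xi_j}$ and its $\xi$-derivative are $O(\eps^\infty)$. Up to such errors, $\mathcal R=(\cE(F)-\beta\cdot y)e^{-F/2}$. Thus \eqref{eq:residual} follows there from \eqref{eq:formal}, with one power of $\eps$ lost through $\partial y$. At all other points, $U$, $\Delta U$ and their $\xi$-derivatives are $O(\eps^\infty)$, while $|\log U|\le\eps^{-1}$. Every term of $\mathcal R$ and $\partial\mathcal R$ is then $O(\eps^\infty)$.
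\end{proof}

\section{The linearized problem}\label{sec:linear}

The linearization of the limit equation at $G$ is the harmonic oscillator
\[
L_0=-4\Delta_y+\frac{|y|^2}4-n-2.
\]
Its eigenvalues are $2l-2$, $l\ge0$, with Hermite functions as eigenfunctions. Its kernel is spanned by $y^1G,\dots,y^nG$.

Put $r_0:=2\sqrt{n+5}$. We call $q\in C(M)$ \emph{$\delta$-admissible} if
\begin{equation}\label{eq:admissible}
\Bigl|q-\frac{|y|^2}4+n+2\Bigr|\le\delta\ \text{ on each }B_{1/\delta}(\xi_j),\qquad
q\ge1\ \text{ outside }\bigcup_jB_{r_0}(\xi_j).
\end{equation}
No upper bound is required away from the peaks. The following estimate uses the blow-up method in uniform norms, as in del Pino, Felmer and Musso \cite{dPFM}. Guo, Li and Song \cite[Proposition~4.5]{GLS} treat a large nonnegative coupling coefficient by the same comparison argument.

\begin{proposition}\label{prop:linear}
There are $\delta,\eps_0,C>0$ such that the following holds for $\eps<\eps_0$, $\xi\in\cC$ and every $\delta$-admissible $q$. Given $h\in C(M)$ and $c\in\R^{nk}$, the problem
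\begin{equation}\label{eq:linear}
-4\Delta w+qw=h+\alpha\cdot Z,\qquad\int wZ=c
\end{equation}
has a unique solution $(w,\alpha)\in W^{2,2n}(M)\times\R^{nk}$, and
\begin{equation}\label{eq:linear-bound}
\|w\|_\infty+|\alpha|\le C\bigl(\|h\|_\infty+|c|\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Suppose that \eqref{eq:linear-bound} fails. We obtain a sequence of solutions with
\[
\eps_i,\ \delta_i,\ \|h_i\|_\infty,\ |c_i|\to0,\qquad\|w_i\|_\infty+|\alpha_i|=1.
\]
Consider the $j$th peak. By interior estimates, a subsequence of $w_i$ converges in $C^1_{\rm loc}(\R^n)$ to a bounded function $w$. We may assume that the $j$th block of $\alpha_i$ converges to some $\gamma\in\R^n$. The Gaussian bound for $U_{\xi_j}$ allows us to pass to the limit in the constraint, and
\[
L_0w=(\gamma\cdot y)G,\qquad\int_{\R^n}w\,yG\,dy=0.
\]
The equation holds in the sense of tempered distributions. Pairing it with $yG$ gives $\gamma=0$. Pairing it with the other Hermite functions and using the constraint shows that all Hermite coefficients of $w$ vanish. Hence $w=0$.

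Thus $\alpha_i\to0$, and $w_i\to0$ uniformly on the closed balls of radius $r_0$ about the centers. On their complement $q_i\ge1$. The weak maximum principle bounds $|w_i|$ there by its boundary values plus $\|h_i\|_\infty+C|\alpha_i|$. Therefore $\|w_i\|_\infty\to0$, a contradiction.

For fixed $\eps$ and $q$, the operator defined by \eqref{eq:linear} is a compact perturbation of an isomorphism from $W^{2,2n}\times\R^{nk}$ to $L^{2n}\times\R^{nk}$. It is injective by \eqref{eq:linear-bound}, and hence invertible.
\end{proof}

\section{The nonlinear correction}\label{sec:nonlinear}

\subsection{Solution of the projected equation}
We seek a positive function $v$ and $a\in\R^{nk}$ such that
\begin{equation}\label{eq:projected}
S(v)=(a\cdot Y)v,\qquad\int(v-U)Z=0.
\end{equation}
The multiplier is placed in the potential so that positivity can be proved even when $a\ne0$.

For continuous functions $v,\tilde v$ with $\tilde v>0$, define
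\[
q[v,\tilde v,a]:=V-n-2-a\cdot Y-\int_0^1\log\bigl((sv+(1-s)\tilde v)^2\bigr)\,ds.
\]
The integral plus $2$ is the difference quotient of $s\log s^2$ between $v$ and $\tilde v$. It is a continuous function of $(v,\tilde v)\in\R\times(0,\infty)$. We have the exact identity
\begin{multline}\label{eq:difference}
\bigl[S(v)-(a\cdot Y)v\bigr]-\bigl[S(\tilde v)-(\tilde a\cdot Y)\tilde v\bigr]\\
=\bigl(-4\Delta+q[v,\tilde v,a]\bigr)(v-\tilde v)-\bigl((a-\tilde a)\cdot Y\bigr)\tilde v.
\end{multline}

\begin{lemma}\label{lem:admissible}
Let $\delta$ be as in Proposition~\ref{prop:linear}. There is $\delta_1>0$ such that, for small $\eps$, the potential $q[v,\tilde v,a]$ is $\delta$-admissible whenever
\[
\tilde v>0,\qquad\|v-U\|_\infty\le\delta_1,\qquad\|\tilde v-U\|_\infty\le\delta_1,\qquad|a|\le\eps^2.
\]
\end{lemma}
\begin{proof}
We have $|V|+|a\cdot Y|\le C\eps$. By \eqref{eq:U-bounds}, every convex combination of $v$ and $\tilde v$ is within $2\delta_1$ of $G$ on $B_{1/\delta}(\xi_j)$. Since $G\ge e^{-1/(8\delta^2)}$ there, the first condition in \eqref{eq:admissible} holds for small $\delta_1$. Outside the balls of radius $r_0$, the absolute value of such a combination is at most $e^{-(n+5)/2}+2\delta_1\le e^{-(n+4)/2}$. Hence $q\ge2-C\eps$ there.
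\end{proof}

\begin{theorem}\label{thm:projected}
For small $\eps$ and every $\xi\in\cC$, problem \eqref{eq:projected} has a solution $(v_\xi,a(\xi))$, with $v_\xi$ smooth and positive, such that
\begin{equation}\label{eq:correction}
\|v_\xi-U\|_\infty+|a(\xi)-a^0|\le C\eps^N.
\end{equation}
It is the only solution with $\|v-U\|_\infty\le\delta_1$ and $|a|\le\eps^2$. It depends smoothly on $\xi$.
\end{theorem}
\begin{proof}
Let $\mathcal B$ be the set of $(w,\alpha)\in C(M)\times\R^{nk}$ with $\|w\|_\infty+|\alpha|\le\eps^3$. Recall that $|a^0|\le C\eps^5$. For $(w,\alpha)\in\mathcal B$, let $\mathcal T(w,\alpha)$ be the solution of \eqref{eq:linear} with
\[
q=q[U+w,U,a^0+\alpha],\qquad h=-\mathcal R,\qquad c=0.
\]
By Lemma~\ref{lem:admissible} and \eqref{eq:residual}, its norm is at most $C\eps^N$. Thus $\mathcal T$ maps $\mathcal B$ into itself. For fixed $\eps$, the potential is bounded on $\mathcal B$ and depends continuously on $(w,\alpha)$ in the uniform norm, because $\min U>0$. Elliptic estimates show that $\mathcal T$ is continuous and compact. Schauder's theorem gives a fixed point. By \eqref{eq:difference}, $(v,a)=(U+w,a^0+\alpha)$ solves \eqref{eq:projected}. It satisfies \eqref{eq:correction}, and $v\in C^2(M)$.

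Where $v<0$ we have $|v|\le C\eps^N$, so $V-n-a\cdot Y-\log v^2\ge1$. Testing the equation with the negative part of $v$ gives $v\ge0$. Lemma~\ref{lem:strong} then gives $v>0$, and $v$ is smooth.

Since $Yv_\xi=Z+O(\eps^{N-1})$, Proposition~\ref{prop:linear} remains valid when $\alpha\cdot Z$ is replaced by $(\alpha\cdot Y)v_\xi$. If $(v,a)$ is another solution in the stated class, apply this version to \eqref{eq:difference} with $(\tilde v,\tilde a)=(v_\xi,a(\xi))$. It follows that the two solutions agree. The same version shows that the linearization of \eqref{eq:projected} at $(v_\xi,a(\xi))$ is invertible. For fixed $\eps$, the equations are smooth on the open set of positive functions in $C^{2,1/2}(M)$. The implicit function theorem and uniqueness give smooth dependence on $\xi$.
\end{proof}

By uniqueness, $v_\xi$ and the blocks $a_j(\xi)\in T_{\xi_j}M$ do not depend on the frames.

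\subsection{Dependence on the centers}
To differentiate the logarithm we need a quantitative lower bound for $v_\xi$.

\begin{lemma}\label{lem:lower}
We have $v_\xi\ge\exp(-C\eps^{-2})$ on $M$.
\end{lemma}
\begin{proof}
The function $f=-\log v_\xi^2$ satisfies $2\Delta f=\Gamma-f+B$, where $\Gamma=|\nabla f|^2$ and $B=n-V+a\cdot Y$. Both $B$ and $\nabla B$ are uniformly bounded, and so is the Ricci curvature of $g_\eps$. At a maximum point of $\Gamma$, Bochner's formula and $|\nabla^2f|^2\ge(\Delta f)^2/n$ give
\[
0\ge\Delta\Gamma\ge\frac1{2n}(\Gamma-f+B)^2-C(\Gamma+1).
\]
Hence $\max\Gamma\le C(1+\max f_+)$. Since $|f(\xi_1)|\le1$ and the diameter of $g_\eps$ is $O(\eps^{-1})$,
\[
\max f_+\le1+C\eps^{-1}(1+\max f_+)^{1/2}.
\]
This gives $\max f\le C\eps^{-2}$.
\end{proof}

\begin{proposition}\label{prop:C1}
Uniformly for $\xi\in\cC$, $|\partial(a-a^0)|\le C\eps^{N-4}$.
\end{proposition}
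\begin{proof}
Write $v=v_\xi$, $w=v-U$ and $\alpha=a-a^0$. Differentiate \eqref{eq:projected} and the definition of $\mathcal R$, and subtract. We obtain
\[
\bigl(-4\Delta+q[v,v,a]\bigr)\partial w=h+(\partial\alpha\cdot Y)v,\qquad
\int(\partial w)Z=-\int w\,\partial Z,
\]
where
\[
h=(\partial a^0\cdot Y+a\cdot\partial Y)w+\alpha\cdot\partial Z-\partial\mathcal R+2\log\Bigl(\frac vU\Bigr)\partial U.
\]
If $v\ge U/2$, then $U|\log(v/U)|\le2|w|$. If $v<U/2$, then $U\le2|w|$, and Lemma~\ref{lem:lower} gives $|\log(v/U)|\le C\eps^{-2}$. By \eqref{eq:U-derivatives}, the last term of $h$ is therefore at most $C\eps^{-4}|w|$. Also $|\partial Z|\le C\eps^{-3}U$. Lemma~\ref{lem:error} and \eqref{eq:correction} yield
\[
\|h\|_\infty+\Bigl|\int w\,\partial Z\Bigr|\le C\eps^{N-4}.
\]
The conclusion follows from the version of Proposition~\ref{prop:linear} used in the proof of Theorem~\ref{thm:projected}.
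\end{proof}

\section{The center equations}\label{sec:centers}

The function $v_\xi$ solves \eqref{eq:S} exactly when $a(\xi)=0$. Since $N\ge11$, Lemma~\ref{lem:force}, \eqref{eq:correction} and Proposition~\ref{prop:C1} give
\begin{equation}\label{eq:center}
\eps^{-5}a_j(\xi)=\nabla H(\xi_j)+O(\eps^2)\quad\text{in }C^1(\cC),\qquad j=1,\dots,k.
\end{equation}

\subsection{The solutions and their centers}

\begin{lemma}\label{lem:zeros}
Let $\eps$ be small and $a(\xi)=0$. Then $v_\xi$ has exactly $k$ local maximum points $x_j$, and
\begin{gather}
d_g(x_j,\xi_j)\le C\eps^N,\qquad|\nabla\Phi(\xi_j)|\le C\eps^{N-1},\label{eq:true-centers}\\
\cI(v_\xi)=\log\sum_{j=1}^ke^{\Phi(\xi_j)}+O(\eps^N).\label{eq:value}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:correction} and Schauder estimates, $v_\xi\to G$ in $C^2_{\rm loc}$ about each center, uniformly in $\xi$. As in Proposition~\ref{prop:decomposition}, \eqref{eq:height} shows that $v_\xi$ has exactly $k$ local maximum points, one in each $B_1(\xi_j)$. Interior estimates for the linear equation satisfied by $w=v_\xi-U$ give $|Dw|\le C\eps^N$ on this ball. Since $P$ has no linear term, $DU(0)=0$. Moreover, $D^2U\le-cI$ on $B_1$. The equation $DU=-Dw$ at $x_j$ now gives the first estimate.

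From $a(\xi)=0$ and \eqref{eq:correction} we get $\beta(\xi_j)=O(\eps^N)$. The second estimate follows from \eqref{eq:force}. We also get $\overline S(U_{\xi_j})=O(\eps^N)$, so \eqref{eq:I} gives
\[
\int U_{\xi_j}^2=(4\pi)^{n/2}e^{\Phi(\xi_j)}+O(\eps^N).
\]
The volume of $g_\eps$ is $O(\eps^{-n})$ and $N\ge n$. Hence \eqref{eq:U-bounds} and \eqref{eq:correction} give $\int v_\xi^2=\sum_j\int U_{\xi_j}^2+O(\eps^N)$. This proves \eqref{eq:value}.
\end{proof}

Conversely, the reduction captures every solution with separated peaks.

\begin{proposition}\label{prop:representation}
In the situation of Proposition~\ref{prop:decomposition}, suppose that $(x_{1,i},\dots,x_{k,i})$ converges to a point of $\cC$. For large $i$ there is $\xi^i\in\cC$ such that $v_i=v_{\xi^i}$, $a(\xi^i)=0$ and $d_g(\xi^i_j,x_{j,i})=o(\eps_i)$.
\end{proposition}
\begin{proof}
For $z=(z_1,\dots,z_k)$ with $|z_j|\le1$, take the centers $\xi_j=\exp_{x_{j,i}}(\eps_iz_j)$, with frames obtained by parallel transport. Let $\Psi_i(z)=\int(v_i-U)Z$. By \eqref{eq:decomposition}, the $j$th block of $\Psi_i$ converges uniformly to
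\[
\int_{\R^n}\bigl(G(y+z_j)-G(y)\bigr)yG(y)\,dy=-\frac12(4\pi)^{n/2}e^{-|z_j|^2/16}z_j.
\]
The limiting map vanishes only at $z=0$ and has degree $\pm1$. Hence $\Psi_i$ has a zero $z^i\to0$. For the corresponding centers, $(v_i,0)$ solves \eqref{eq:projected} and $\|v_i-U\|_\infty\to0$. The uniqueness in Theorem~\ref{thm:projected} completes the proof.
\end{proof}

\subsection{Location, existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Only the last assertion remains. Choose $d_0$ so small that $(b_1,\dots,b_k)\in\cC$. Proposition~\ref{prop:representation} and \eqref{eq:center} give $|\nabla H(\xi^i_j)|\le C\tau_i$. By \eqref{eq:true-centers}, the same bound holds at $x_{j,i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Use normal coordinates about each $b_j$, and let $A$ be the invertible block diagonal matrix with blocks $\nabla^2H(b_j)$. Let $\mathcal D$ be the product of the closed $g$-balls of radius $2\rho$ about the $b_j$, with the maximum of the norms of the factors. Choose $\rho$ so small that these balls are disjoint and that the map $\xi\mapsto\xi-A^{-1}(\nabla H(\xi_j))_j$ has Lipschitz constant at most $\frac14$ on $\mathcal D$. Then choose $d_0$ so that $\mathcal D\subset\cC$.

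By \eqref{eq:center}, for small $\eps$ the map $\xi\mapsto\xi-\eps^{-5}A^{-1}a(\xi)$ is a contraction of $\mathcal D$. It moves the center of $\mathcal D$ by $O(\tau)$. Thus $a$ has exactly one zero $\xi\in\mathcal D$, and $d_g(\xi_j,b_j)=O(\tau)$. By Lemma~\ref{lem:zeros}, the normalization of $v_\xi$ is a critical point with the required local maxima. Equations \eqref{eq:value} and \eqref{eq:Phi} give \eqref{eq:k-value}, and in particular its entropy is less than $\Lambda$. By \eqref{eq:true-centers} and \eqref{eq:Phi} with $m=3$,
\[
\nabla H(\xi_j)+\tau\nabla\phi_3(\xi_j)=O(\tau^2).
\]
Taylor expansion at $b_j$ gives \eqref{eq:displacement}.

Suppose that a different critical point with the stated properties exists along a sequence $\tau_i\to0$. Its mass is bounded by \eqref{eq:mass}, and it has exactly $k$ local maxima. Propositions~\ref{prop:decomposition} and~\ref{prop:representation} show that, along a subsequence, it comes from a zero of $a$ in $\mathcal D$. This contradicts the uniqueness of that zero.

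Finally, let $H$ be a Morse function and $0<\Lambda<\log2$. By Theorem~\ref{thm:necessary}, for small $\tau$ every critical point with $\cW_\psi\le\Lambda$ has one local maximum, which is close to a critical point of $H$. The case $k=1$ gives the bijection.
\end{proof}

\section{The minimal entropy}\label{sec:minimum}

In this section $k=1$, so that $\cC=M$.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Increase $N$ so that $N\ge2m+2$. The test functions $U_\xi$ give
\begin{equation}\label{eq:upper}
\mu_\psi(\tau)\le\min_M\Phi=O(\tau^2).
\end{equation}
By \eqref{eq:quantization}, any sequence of minimizers with $\tau\to0$ has $k=1$. Proposition~\ref{prop:representation} therefore shows that, for all small $\tau$, every minimizer is the normalization of some $v_\xi$ with $a(\xi)=0$. By \eqref{eq:value},
\begin{equation}\label{eq:lower}
\mu_\psi(\tau)=\Phi(\xi)+O(\eps^N)\ge\min_M\Phi-C\eps^N.
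\end{equation}
Combining \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:Phi} proves \eqref{eq:all-orders}, and hence \eqref{eq:main}. The same estimates give $\tau^2H(\xi)\le\tau^2\min H+C\tau^3$. The assertion about $x_\tau$ follows from Lemma~\ref{lem:zeros}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inequality}]
The inequality with weight $\psi$ says that $\mu_\psi(\tau)\ge-C\tau^3$ for small $\tau$. By \eqref{eq:all-orders}, this holds if and only if $\min H\ge0$. This proves (i).

For (ii), enclose $\overline\Omega$ in the interior of a compact connected smooth domain. Double this domain and choose a smooth metric on the double that agrees with $g$ near $\overline\Omega$. Applying \eqref{eq:inequality} to $|u|$, extended by zero, gives
\[
\mu(\Omega,g,\tau)\ge-\frac{\tau^2}6\sup_\Omega|\Rm|^2-C\tau^3.
\]
For $\xi\in\Omega$, choose $d_0$ so that $U_\xi$ is supported in $\Omega$. Proposition~\ref{prop:Phi} with $\psi=0$ gives
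\[
\limsup_{\tau\to0}\tau^{-2}\mu(\Omega,g,\tau)\le-\frac16|\Rm|^2(\xi).
\]
Taking the infimum over $\xi\in\Omega$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniqueness}]
In case (i), Theorem~\ref{thm:expansion} shows that the single local maximum of every minimizer tends to the maximum point of $|\Rm|^2$. Theorem~\ref{thm:existence} with $k=1$ gives uniqueness. The condition is open and dense by Lemma~\ref{lem:generic}.

In case (ii), the construction of $U_\xi$ and $Y_\xi$ commutes with isometries. The uniqueness in Theorem~\ref{thm:projected} gives $v_{\sigma(\xi)}=v_\xi\circ\sigma^{-1}$ for every isometry $\sigma$. The functions $v_\xi$ thus form one orbit, and $v_\xi$ is invariant under the isotropy group of $\xi$. By Theorem~\ref{thm:necessary} and Proposition~\ref{prop:representation}, for small $\tau$ every critical point with $\cW\le\Lambda$ is the normalization of some $v_\xi$. This applies in particular to a minimizer, so the whole orbit consists of minimizers.
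\end{proof}

\appendix

\section{The strong maximum principle}

The following principle is known; see V\'azquez \cite{Vazquez} and Rothaus \cite{Rothaus}. We include a proof for completeness.

\begin{lemma}\label{lem:strong}
Let $v\ge0$ be a $C^2$ function on a connected Riemannian manifold, with $\Delta v\le Cv(1+|\log v|)$. Then either $v\equiv0$ or $v>0$.
\end{lemma}
\begin{proof}
Work in a relatively compact connected open set on which $v\not\equiv0$. Choose $A$ with $v\le e^{-3}A$ there. Then $\Delta v\le Cv\log(A/v)$. For small $t>0$, put $h=\log(A/(v+t))\ge2$. Since $s\log(A/s)$ increases on $(0,A/e)$,
\[
\Delta h\ge|\nabla h|^2-Ch.
\]
Test with $\eta^2/h$, where $\eta$ is a cutoff. Using $h\ge2$, we obtain
\[
\int\eta^2\frac{|\nabla h|^2}h\le C\int\bigl(\eta^2+|\nabla\eta|^2\bigr).
\]
The function $h$ is bounded independently of $t$ near a point where $v>0$. Poincar\'e's inequality for $\sqrt h$ therefore bounds $h$ in $L^1_{\rm loc}$, uniformly in $t$. Since $\Delta h\ge-Ch$, the local maximum estimate for subsolutions bounds $h$ in $L^\infty_{\rm loc}$. Letting $t\to0$ gives $v>0$.
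\end{proof}

\section{The maximum of the curvature for generic metrics}

\begin{lemma}\label{lem:generic}
The smooth metrics on $M$ for which $|\Rm|^2$ has exactly one maximum point, this point being nondegenerate, form an open dense set in the $C^\infty$ topology.
\end{lemma}
\begin{proof}
The set is open because $g\mapsto|\Rm_g|^2$ is continuous from $C^4$ to $C^2$. To prove density we may start from a nonflat metric $g$. Put $\Omega=\{|\Rm|^2>\frac12\max|\Rm|^2\}$. The linearization $\mathcal A$ of $g\mapsto|\Rm_g|^2$ is a second-order operator whose principal part is a nonzero constant multiple of $R^{ikjl}\nabla_k\nabla_lh_{ij}$.

Fix $x\in\overline\Omega$. Since $\Rm(x)\ne0$, the covectors $\zeta$ for which the tensor $R^{ikjl}\zeta_k\zeta_l$ is nonzero form a nonempty open set. They therefore span $T_x^*M$. For such a covector, choose a function $\sigma$ and a symmetric tensor $h$ with
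\[
\sigma(x)=0,\qquad d\sigma(x)=\zeta,\qquad R^{ikjl}\zeta_k\zeta_lh_{ij}(x)\ne0.
\]
Then $\mathcal A(\sigma^2h)(x)\ne0$, and the differential of $\mathcal A(\sigma^3h)$ at $x$ is a nonzero multiple of $\zeta$.

By compactness there are tensors $h_1,\dots,h_L$ such that the differentials of $\mathcal Ah_1,\dots,\mathcal Ah_L$ span the cotangent space at every point of $\overline\Omega$. By the parametric transversality theorem, for almost every small $s\in\R^L$ the squared curvature norm of $g+\sum s_lh_l$ is a Morse function on $\Omega$. Its maximum points lie in $\Omega$, so they are nondegenerate and finite in number.

Choose one of these points and a small coordinate ball about it on which the function has negative definite Hessian. Add to the new metric a small multiple of a tensor $\sigma^2h$ as above, supported in this ball, with the sign that raises the value at the chosen point. The maximum is now attained only in this ball, where the Hessian is still negative definite. It is therefore unique and nondegenerate.
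\end{proof}

\end{document}
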